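\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Tr}{\operatorname{\mathbf{Tr}}}
\newcommand{\diag}{\operatorname{\mathbf{diag}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\T}{\mathsf T}
\newcommand{\M}{\mathfrak M}
\newcommand{\MG}{\mathfrak M^{\rm G}}
\newcommand{\cE}{\mathcal E}
\newcommand{\ud}{\mathrm d}
\newcommand{\Normal}{\mathsf N}

\begin{document}

\begin{center}
{\bf\LARGE Ridge estimation from random linear observations:\\[3pt]
Sharper minimax constants under elliptical constraints}

\bigskip
Claude. Autonomous unpublished manuscript
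\end{center}

\begin{abstract}
A vector in a known ellipsoid is to be estimated, under a quadratic loss, from
its noisy image under a random linear operator. Pathak, Wainwright and Xiao
computed the worst-case risk $\Phi$ of the best generalized ridge estimator, and
placed the minimax risk between $\Phi/4$ and $\Phi$. We prove that the minimax
risk is at least $0.55\,\Phi$ for every law of the operator, and that this
constant cannot be raised to $0.76$. For deterministic operators and Gaussian
noise we find the optimal constant. It is the reciprocal, about $0.80$, of the
Ibragimov--Hasminskii constant, whether or not the matrices of the problem
commute. We also prove a nonasymptotic Pinsker theorem for arbitrary random
operators: the relative gap between $\Phi$ and the minimax risk is at most
$6.5\,r^{-2/3}$, where $r$ is the effective rank of the covariance that defines
the ridge estimator. The exponent $2/3$ is optimal.
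\end{abstract}

\section{Introduction}

This paper concerns the recovery of a vector $\theta^\star\in\R^d$ from a pair
$(T_\xi,y)$ satisfying
\begin{equation}\label{eq:model}
y=T_\xi\theta^\star+w .
\end{equation}
Here $T_\xi$ is an $n\times d$ matrix that depends on a random element $\xi$,
the vector $w$ is noise, and $\theta^\star$ belongs to a known ellipsoid. Two
special cases are worth keeping in mind.

\begin{example}[Regression with random covariates]
Let the rows of $T_\xi$ be feature vectors, drawn independently or not. Excess
prediction error on a test population is a quadratic loss, and a ball in a
reproducing kernel Hilbert space of finite rank is an ellipsoid.
\end{example}

\begin{example}[Linear inverse problems]
Let $T_\xi=T$ be deterministic. If the operator, the noise covariance, the loss
and the ellipsoid share their principal axes, we obtain a sequence model. In
general they do not, and the problem does not split into scalar ones.
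\end{example}

In both cases it is customary to use a ridge estimator, which is linear in $y$.
We ask how much any other procedure can gain over the best such estimator.

\subsection{Problem formulation, notation, and assumptions}

We adopt the setting of Pathak, Wainwright and Xiao~\cite{PWX}. The law
$\mathbb P$ of $\xi$ is arbitrary. Given $\Sigma_w\succ0$, let
$\mathcal P(\Sigma_w)$ consist of the conditional laws $\nu$ of $w$ for which
$\E[w\mid\xi]=0$ and $\E[ww^\T\mid\xi]\preceq\Sigma_w$ almost surely. Fix
matrices $K_e,K_c\succ0$ and a radius $\varrho>0$, and write
$\|v\|_K^2=v^\T Kv$. The minimax risk is
\[
\M:=\inf_{\widehat\theta}\
\sup_{\|\theta^\star\|_{K_c^{-1}}\le\varrho}\ \sup_{\nu\in\mathcal P(\Sigma_w)}
\E\big\|\widehat\theta(T_\xi,y)-\theta^\star\big\|_{K_e}^2 .
\]
The Gaussian minimax risk $\MG\le\M$ is defined in the same way, with
$\nu=\Normal(0,\Sigma_w)$ only.

Put $Q_\xi:=T_\xi^\T\Sigma_w^{-1}T_\xi$. For $\Omega\succeq0$, let
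$C_\xi(\Omega):=(I+\Omega Q_\xi)^{-1}\Omega$. This is the posterior covariance
under the prior $\Normal(0,\Omega)$ and Gaussian noise. It satisfies
$0\preceq C_\xi(\Omega)\preceq\Omega$, and equals $(\Omega^{-1}+Q_\xi)^{-1}$ when
$\Omega\succ0$. The functional of~\cite{PWX} is
\begin{equation}\label{eq:Phi}
\Phi:=\max\big\{f(\Omega):\Omega\succeq0,\ \Tr(K_c^{-1}\Omega)\le\varrho^2\big\},
\qquad f(\Omega):=\E\Tr\big(K_eC_\xi(\Omega)\big).
\end{equation}
By dominated convergence $f$ is continuous. Hence the maximum is attained, and
equals the supremum over $\Omega\succ0$ used in~\cite{PWX}. We write
$\M(\varrho)$, $\MG(\varrho)$ and $\Phi(\varrho)$ when the radius varies. Two
results of~\cite{PWX} are used below: $\M\le\Phi$ (their Theorem~1), and $f$ is
concave (their Proposition~1). The first is proved by showing that $\Phi$ is the
minimax risk of conditionally linear estimators, among which generalized ridge
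estimators are optimal.

Fix any maximizer $\Omega_\star$ in~\eqref{eq:Phi}, and let
$\lambda_1\ge\dots\ge\lambda_k>0$ be the nonzero eigenvalues of
$\varrho^{-2}K_c^{-1/2}\Omega_\star K_c^{-1/2}$. They sum to one, because
$t\mapsto f(t\Omega_\star)$ is strictly increasing. We call
$r_\star:=1/\lambda_1$ the \emph{effective rank}.

\subsection{Connections and relations to prior work}

\paragraph{Random operators}
The closest result is Theorem~2 of~\cite{PWX}, which states that
$\M(\varrho)\ge\Phi(\varrho/2)\ge\Phi(\varrho)/4$. We know of no larger constant
at this level of generality. The proof given there has a gap, described in
Section~\ref{sec:radius}, and we do not rely on it. For regression under
covariate shift, Liu, Zhang, Chen and Fang~\cite{LZCF} prove a lower bound of the
form $\Phi(\varrho/\pi)$, with $\E Q_\xi$ in place of $Q_\xi$. They use priors
on parallelepipeds inscribed in the ellipsoid, and their bound corresponds to
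the constant $1/\pi^2$.

\paragraph{Deterministic operators}
Let $\rho_{\rm N}(\tau)$ be the minimax squared error for estimating
$\vartheta\in[-\tau,\tau]$ from one draw of $\Normal(\vartheta,1)$. The
Ibragimov--Hasminskii constant~\cite{IH} is
\begin{equation}\label{eq:IH}
\mu^*:=\sup_{\tau>0}\frac{\tau^2/(1+\tau^2)}{\rho_{\rm N}(\tau)} .
\end{equation}
Donoho, Liu and MacGibbon~\cite{DLM} showed that $\mu^*\le1.25$. By passing to a
hardest rectangular subproblem, they deduced that linear estimators are within
the factor $\mu^*$ of minimax over ellipsoids in the diagonal case.
Donoho~\cite{Don} obtained the same factor for a single linear functional. For
vector estimation with general matrices, Juditsky and Nemirovski~\cite{JN}
proved near-optimality up to logarithmic factors, over a larger family of sets.

\paragraph{Asymptotic exactness}
Pinsker~\cite{Pin} proved that the linear and nonlinear minimax risks are
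asymptotically equivalent over ellipsoids in the sequence model.
Allard~\cite{All} recently quantified the remainder in that setting.
Dicker~\cite{Dic} proved that ridge regression is asymptotically minimax for
isotropic Gaussian designs.

\paragraph{Bayesian information inequalities}
We use a van Trees inequality in which the density that is differentiated
differs from the prior. This is the augmented van Trees inequality of
Young~\cite{You}, whose results already give the constant $1/2$ for a scalar
normal mean. What we add is a choice of prior for an arbitrary ellipsoid, and a
dimension-free estimate of the resulting boundary term. That estimate writes
Gaussian volume as an integral over the boundary, an idea familiar from
Nazarov's work on Gaussian perimeter~\cite{Naz}.

\section{Main results}

We first state three lower bounds, and then examine how far they could be
improved.

\subsection{General lower bounds}

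Our first result requires nothing of the operator.

\begin{theorem}[Universal lower bound]\label{thm:universal}
For every $(T,\mathbb P,\Sigma_w,\varrho,K_e,K_c)$,
\[
0.55\,\Phi\le\MG\le\M\le\Phi .
\]
\end{theorem}
\noindent See Section~\ref{sec:pf-universal} for the proof.

\medskip
The prior behind this bound is explicit. It mixes $\Normal(0,\Omega_\star)$,
conditioned on the ellipsoid, with a measure carried by the boundary. Our second
result shows that the constant tends to one as soon as $\Omega_\star$ is spread
over many directions.

\begin{theorem}[Nonasymptotic Pinsker bound]\label{thm:pinsker}
For every $(T,\mathbb P,\Sigma_w,\varrho,K_e,K_c)$,
\[
\MG\ge\big(1-6.5\,\|\lambda\|_3\big)\Phi\ge\big(1-6.5\,r_\star^{-2/3}\big)\Phi,
\qquad\text{where }\|\lambda\|_3^3=\sum_{i=1}^k\lambda_i^3 .
\]
\end{theorem}
\noindent See Section~\ref{sec:pf-pinsker} for the proof.

\medskip
The third result removes the diagonal structure from the theorem of Donoho, Liu
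and MacGibbon for ellipsoids, at no cost in the constant.

\begin{theorem}[Optimal constant for deterministic operators]\label{thm:fixed}
If $T_\xi$ does not depend on $\xi$, then for every $(T,\Sigma_w,\varrho,K_e,K_c)$,
\[
\MG\ge\frac{\Phi}{\mu^*}\ge0.8\,\Phi .
\]
The constant $1/\mu^*$ cannot be replaced by a larger one.
\end{theorem}
\noindent See Section~\ref{sec:pf-fixed} for the proof.

\subsection{Limits to further improvement}

Since the noise law in the definition of $\M$ may depend on $\theta^\star$, one
might hope that $\M=\Phi$. Identities of this kind are known in diagonal
problems~\cite{Kri}, and equality does hold whenever $d=1$.\footnote{Take
$K_e=K_c=1$ and let $\theta^\star=\pm\varrho$ with equal probability. When
$Q_\xi>0$, set $y=T_\xi Y$, where $Y=\pm(\varrho^2+1/Q_\xi)^{1/2}$ has conditional
mean $\theta^\star$. The noise covariance is $T_\xi T_\xi^\T/Q_\xi\preceq\Sigma_w$.
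The posterior mean is odd in $Y$, hence linear, so the Bayes risk is
$\E(\varrho^{-2}+Q_\xi)^{-1}=\Phi$.} Failing that, one might hope that
Theorem~\ref{thm:fixed} extends to random operators. Both statements are false.

\begin{theorem}[Gains from nonlinear estimation]\label{thm:limits}\leavevmode
\begin{enumerate}
\item[\rm(a)] There is a problem for which $\M<0.76\,\Phi$.
\item[\rm(b)] There is a universal constant $c>0$ such that, for each $d\ge2$,
some problem in dimension $d$ has $r_\star=d$ and $\M\le(1-c\,d^{-2/3})\Phi$.
\end{enumerate}
\end{theorem}
\noindent See Section~\ref{sec:pf-limits} for the proof.

\medskip
Thus the best universal constant, for either $\M$ or $\MG$, lies in
$[0.55,0.76)$. In particular it is strictly smaller than the constant for
deterministic operators. Together with Theorem~\ref{thm:pinsker}, part~(b) shows
that the largest relative gap among problems of effective rank at least $r$ is
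of order exactly $r^{-2/3}$.

\subsection{Lower bounds with a reduced radius}\label{sec:radius}

The argument in~\cite{PWX} passes through the inequality
$\MG(\varrho)\ge\Phi(\varrho/2)$, which does not hold in general. For a scalar
normal mean with unit variance, Bickel~\cite{Bic} proved that
$\MG(\varrho)=1-\pi^2\varrho^{-2}+o(\varrho^{-2})$ as $\varrho\to\infty$. On the
other hand, $\Phi(\varrho/c)=1-c^2\varrho^{-2}+o(\varrho^{-2})$. Hence
$\MG(\varrho)\ge\Phi(\varrho/c)$ fails for every $c<\pi$. The difficulty is in
Step~4 of Section~4.2.3 of that paper. A convolution inequality for Fisher
information is applied there to a truncated Gaussian density, without accounting
for the jump at the boundary.

The inequality $\MG(\varrho)\ge\Phi(\varrho/\pi)$ is always true, essentially by
the argument of~\cite{LZCF}; see the end of Section~\ref{sec:prelim}. It yields
only the constant $1/\pi^2$. Theorem~\ref{thm:universal} therefore also supplies
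a proof of the factor $1/4$ stated in~\cite{PWX}.

\section{Consequences of main results}

We give two ways of applying Theorem~\ref{thm:pinsker} without solving the
program~\eqref{eq:Phi}.

\subsection{Regression with symmetric designs}

\begin{corollary}\label{cor:sym}
Let $K_e=K_c=I_d$, and suppose that $SQ_\xi S^\T$ has the same law as $Q_\xi$ for
every signed permutation matrix $S$. Then
\[
\Phi=\E\Tr\big(Q_\xi+d\varrho^{-2}I_d\big)^{-1}
\qquad\text{and}\qquad
\MG\ge\max\big\{0.55,\ 1-6.5\,d^{-2/3}\big\}\,\Phi .
\]
\end{corollary}

Indeed, $f$ is concave and invariant under $\Omega\mapsto S\Omega S^\T$, so
averaging shows that $\varrho^2I_d/d$ is a maximizer. The corollary covers white
noise and any design with i.i.d.\ symmetric entries, with no moment condition.
For such designs, ordinary ridge regression is asymptotically minimax as
$d\to\infty$, uniformly in the sample size, the radius and the noise level.

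\subsection{An additive remainder}

\begin{corollary}\label{cor:add}
Let $v:=\E\|K_e^{1/2}C_\xi(\Omega_\star)K_e^{1/2}\|_{\rm op}$. Then
$\Phi-\MG\le16\,v^{2/3}\,\Phi^{1/3}$.
\end{corollary}
\noindent See Appendix~\ref{app:add} for the proof.

\medskip
When $Q_\xi$ is almost surely invertible, we have
$v\le\E\|K_e^{1/2}Q_\xi^{-1}K_e^{1/2}\|_{\rm op}$. For example, in the sequence
model $T=K_e=I$, $\Sigma_w=\sigma^2I$, we obtain
$\Phi-\MG\le16\,\sigma^{4/3}\Phi^{1/3}$ for every ellipsoid in every dimension.

\section{Proofs of Theorems~\ref{thm:universal}--\ref{thm:limits}}

Section~\ref{sec:prelim} develops the tools shared by the three lower bounds.
The theorems are then proved in order. Some verifications are postponed to
Appendix~\ref{app}.

\subsection{Reduction to a standardized model}\label{sec:prelim}

Write $\varrho^{-2}K_c^{-1/2}\Omega_\star K_c^{-1/2}=U\Lambda U^\T$, where
$\Lambda=\diag(\lambda_1,\dots,\lambda_k)$ and $U^\T U=I_k$. Set
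$L:=\varrho K_c^{1/2}U\Lambda^{1/2}$, so that $LL^\T=\Omega_\star$ and
$L^\T K_c^{-1}L=\varrho^2\Lambda$. For $x\in\R^k$, define
\[
q_j(x):=\sum_{i=1}^k\lambda_i^jx_i^2\quad(j=1,2,3),
\qquad \cE:=\{x:q_1(x)\le1\}.
\]
We restrict attention to parameters $\theta^\star=Lx$. Such a parameter obeys the
constraint of radius $r\varrho$ exactly when $x\in r\cE$. Projecting an estimator
onto $L(r\cE)$ in the norm $\|\cdot\|_{K_e}$ does not increase its loss. After
whitening the noise, it therefore suffices to bound from below the risk
$\E\|\widehat x-x\|_K^2$ of bounded estimators $\widehat x$ based on $\xi$ and
\[
Gx+z,\qquad z\sim\Normal(0,I_n),\qquad\text{where }
G:=\Sigma_w^{-1/2}T_\xi L\text{ and }K:=L^\T K_eL .
\]
Let $H:=(I+G^\T G)^{-1}$. The optimality of $\Omega_\star$ enters only through
the following identities.

\begin{lemma}\label{lem:kkt}
We have $\Phi=\E\Tr(KH)$, and there is a number $b\in(0,\Phi]$ such that
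\[
\E[HKH]=b\Lambda\qquad\text{and}\qquad\E\Tr(HKH\,G^\T G)=\Phi-b .
\]
\end{lemma}
\noindent See Appendix~\ref{app:kkt} for the proof.

\medskip
Let $\Pi$ be a compactly supported prior on $\R^k$, and let $a\colon\R^k\to\R$
and $\zeta\colon\R^k\to\R^k$ be square integrable under $\Pi$. We call
$(\Pi,a,\zeta)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\E_\Pi[a]=1\qquad\text{and}\qquad
\E_\Pi[a\,\nabla\phi]=\E_\Pi[\phi\,\zeta]\quad\text{for all }\phi\in C^1(\R^k).
\end{equation}
The next result combines Lemma~\ref{lem:kkt} with the augmented van Trees
argument~\cite{You}, in a form that allows singular priors.

\begin{proposition}\label{prop:vt}
If $(\Pi,a,\zeta)$ is admissible and $\Pi$ is supported on $r\cE$, then, with
$\Phi=\Phi(\varrho)$,
\[
\MG(r\varrho)\ge
\frac{\Phi^2}{b\,\E_\Pi\|\zeta\|_\Lambda^2+(\Phi-b)\,\E_\Pi[a^2]} .
\]
\end{proposition}

\begin{proof}
Draw $x\sim\Pi$ independently of $(\xi,z)$, and set $W:=\zeta(x)-a(x)G^\T z$.
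Condition on $\xi$. For bounded measurable $g$, the function
$\phi(x)=\E_zg(Gx+z)$ is smooth, with $\nabla\phi(x)=\E_z[g(Gx+z)G^\T z]$. By
\eqref{eq:adm}, it follows that $\E[g(Gx+z)W\mid\xi]=0$. Taking $\phi$ linear in
\eqref{eq:adm} gives $\E[Wx^\T\mid\xi]=I$. Hence, for any bounded estimator,
\[
\E[W(x-\widehat x)^\T\mid\xi]=I .
\]
Moreover, $\E[WW^\T\mid\xi]=\E_\Pi[\zeta\zeta^\T]+\E_\Pi[a^2]\,G^\T G$. By
Lemma~\ref{lem:kkt}, these two identities give
\[
\E\big[(x-\widehat x)^\T KHW\big]=\Phi,\qquad
\E\|HW\|_K^2=b\,\E_\Pi\|\zeta\|_\Lambda^2+(\Phi-b)\,\E_\Pi[a^2].
\]
The Cauchy--Schwarz inequality now bounds the Bayes risk
$\E\|x-\widehat x\|_K^2$ from below as claimed.
\end{proof}

The law of the operator has been reduced to the single number $b$. Note that a
compactly supported $C^1$ density $h$ with finite Fisher information gives the
admissible triple $(h\,\ud x,1,-\nabla h/h)$. For instance, the density
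$\prod_i\pi^{-1}\cos^2(x_i/2)$ on $[-\pi,\pi]^k\subset\pi\cE$ has
$\E\zeta_i^2=1$ for each $i$. This proves $\MG(\pi\varrho)\ge\Phi(\varrho)$, as
asserted in Section~\ref{sec:radius}.

\subsection{Proof of Theorem~\ref{thm:universal}}\label{sec:pf-universal}

The proof has three steps. We construct a prior whose Bayes risk is controlled
by two boundary integrals, prove an inequality between these integrals, and then
evaluate the constant.

Let $\gamma$ be the standard Gaussian density on $\R^k$, let
$P:=\int_\cE\gamma$, and let $\gamma_\cE$ be the probability measure with density
$\gamma\mathbf 1_\cE/P$. Let $\mathcal S$ be surface measure on $\partial\cE$
(counting measure if $k=1$). Define
\[
\mu(\ud x):=\frac{\gamma(x)}{P\,\|\Lambda x\|_2}\,\mathcal S(\ud x),\qquad
D:=\int q_2\,\ud\mu,\qquad B:=\int\sqrt{q_3}\,\ud\mu .
\]

\paragraph{Step 1: Construction of the prior}
The outer unit normal to $\partial\cE$ is $\Lambda x/\|\Lambda x\|_2$. By the
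divergence theorem,
\begin{equation}\label{eq:div}
\int\nabla\phi\,\ud\gamma_\cE
=\int\phi(x)\,x\,\gamma_\cE(\ud x)+\int\phi(x)\,\Lambda x\,\mu(\ud x)
\qquad\text{for }\phi\in C^1(\R^k).
\end{equation}
Take the $i$th coordinate of this identity with $\phi(x)=\lambda_ix_i$, and sum
over $i$. Since $\sum_i\lambda_i=1$, we obtain
\begin{equation}\label{eq:D}
D=\int(1-q_1)\,\ud\gamma_\cE .
\end{equation}
Now put $p:=D/(D+B^2)$, and define
\[
\Pi:=p\,\gamma_\cE+(1-p)\frac{\sqrt{q_3}}{B}\,\mu,\qquad
(a,\zeta):=\begin{cases}
\big(1/p,\ x/p\big)&\text{in the interior of }\cE,\\[3pt]
\Big(0,\ \dfrac{B\,\Lambda x}{(1-p)\sqrt{q_3(x)}}\Big)&\text{on }\partial\cE .
\end{cases}
\]
This triple is admissible by~\eqref{eq:div}. It satisfies $\E_\Pi[a^2]=1/p$ and,
by~\eqref{eq:D} and the choice of $p$,
\[
\E_\Pi\|\zeta\|_\Lambda^2=\frac{1-D}{p}+\frac{B^2}{1-p}=\frac1p .
\]
Proposition~\ref{prop:vt} therefore gives
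\begin{equation}\label{eq:p}
\MG\ge p\,\Phi=\frac{\Phi}{1+B^2/D}.
\end{equation}

\paragraph{Step 2: A bound on the boundary term}

\begin{lemma}\label{lem:perimeter}
With $\kappa:=1-\log(3/2)$, we have
$\displaystyle B^2\le\frac1\kappa\Big(\frac D6+\frac{2\lambda_1}{9}\Big)$.
\end{lemma}

\begin{proof}
The map $(x,t)\mapsto e^{-t\Lambda}x$ is a diffeomorphism from
$\partial\cE\times(0,\infty)$ onto the interior of $\cE$ with the origin removed.
Its Jacobian is $\det(e^{-t\Lambda})$ times the normal component of $\Lambda x$,
that is, $e^{-t}\|\Lambda x\|_2$. For $x\in\partial\cE$ we have
$t=t\sum_i\lambda_ix_i^2$, and so
\[
\gamma(e^{-t\Lambda}x)\,e^{-t}=\gamma(x)\,e^{-\Psi_x(t)},\qquad
\Psi_x(t):=\frac12\sum_{i=1}^kx_i^2\big(e^{-2\lambda_it}-1+2\lambda_it\big).
\]
Let $J(x):=\int_0^\infty e^{-\Psi_x(t)}\,\ud t\in(0,\infty)$. Computing $P$ in
these coordinates, and using $\|\Lambda x\|_2^2=q_2(x)$, we find that
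\begin{equation}\label{eq:volume}
\int q_2J\,\ud\mu=1 .
\end{equation}

We next bound $q_3$ pointwise in terms of $q_2$ and $J$. Fix $x\in\partial\cE$,
and let $\tau$ be an exponential variable with mean $m:=\frac23J(x)$. Jensen's
inequality gives
\[
J(x)=\E\big[m\,e^{\tau/m-\Psi_x(\tau)}\big]\ge m\,e^{1-\E\Psi_x(\tau)},
\]
which says that $\E\Psi_x(\tau)\ge\kappa$. On the other hand, since
$\E e^{-2\lambda_i\tau}=(1+2\lambda_im)^{-1}$,
\[
\E\Psi_x(\tau)=\sum_{i}\frac{2m^2\lambda_i^2x_i^2}{1+2\lambda_im}
=2m^2q_2-\sum_i\frac{4m^3\lambda_i^3x_i^2}{1+2\lambda_im}
\le2m^2q_2-\frac{4m^3q_3}{1+2\lambda_1m}.
\]
By the inequality of arithmetic and geometric means,
\[
(2m^2q_2)^2\ge\Big(\kappa+\frac{4m^3q_3}{1+2\lambda_1m}\Big)^2
\ge\frac{16\,\kappa\,m^3q_3}{1+2\lambda_1m}.
\]
Rearranging and substituting $m=\frac23J$ yields
\[
q_3\le\frac{q_2^2\,m(1+2\lambda_1m)}{4\kappa}
=\frac1\kappa\,(q_2J)\Big(\frac{q_2}{6}+\frac{2\lambda_1}{9}\,q_2J\Big).
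\]
Take square roots and integrate against $\mu$. The Cauchy--Schwarz inequality
and~\eqref{eq:volume} give the claim.
\end{proof}

\paragraph{Step 3: Evaluating the constant}
It remains to compare $D$ with $\lambda_1$. Here the case $k=1$ is extremal.

\begin{lemma}\label{lem:deficit}
We have $D\ge0.708\,\lambda_1$.
\end{lemma}
\noindent See Appendix~\ref{app:deficit} for the proof.

\medskip
Since $\kappa>0.594$, Lemmas~\ref{lem:perimeter} and~\ref{lem:deficit} give
\[
\frac{B^2}{D}\le\frac{1}{0.594}\Big(\frac16+\frac{2}{9\cdot0.708}\Big)<0.81 .
\]
By~\eqref{eq:p}, we conclude that $\MG\ge\Phi/1.81\ge0.55\,\Phi$. \qed

\subsection{Proof of Theorem~\ref{thm:pinsker}}\label{sec:pf-pinsker}

We localize the Gaussian density smoothly to a shell. Averaging over the
position of the shell, as in the IMS localization formula for Schr\"odinger
operators~\cite{CFKS}, avoids any estimate of the density of $q_1$.

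Let $\ell:=\pi^{2/3}\|\lambda\|_3$. Put
$\chi(s):=(2\ell)^{-1/2}\cos(\pi s/(4\ell))$ for $|s|<2\ell$, and let $\chi$ and
$\chi'$ vanish elsewhere. Then
\[
\int\chi^2=1,\qquad\int s\,\chi(s)^2\,\ud s=0,\qquad\int\chi\chi'=0,\qquad
\int(\chi')^2=\frac{\pi^2}{16\ell^2}.
\]
For $t\in\R$, define $g_t(x):=\gamma(x)\chi(q_1(x)-t)^2$ and
$\omega(t):=\int g_t$. Since $\int q_1\gamma=1$, the function $\omega$ is a
probability density on $\R$ with mean one. If $\omega(t)>0$, then $t+2\ell>0$,
and $h_t:=g_t/\omega(t)$ is a $C^1$ density supported on $\{q_1\le t+2\ell\}$.
Write $j(t):=\int\|\nabla h_t\|_\Lambda^2/h_t$.

With $\chi$ and $\chi'$ evaluated at $q_1(x)-t$, we have
$\nabla g_t=-\gamma\chi\,(\chi x-4\chi'\Lambda x)$. Therefore
\[
\omega(t)j(t)=\int\big(\chi^2q_1-8\chi\chi'q_2+16(\chi')^2q_3\big)\gamma\,\ud x ,
\]
and the right side vanishes when $\omega(t)=0$. Integrating in $t$ first gives
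\[
\int\omega(t)j(t)\,\ud t=1+\frac{\pi^2\|\lambda\|_3^3}{\ell^2}=1+\ell .
\]
Also $\int\omega(t)(t+2\ell)\,\ud t=1+2\ell$. By the Cauchy--Schwarz inequality,
the $\omega$-average of $\sqrt{(t+2\ell)j(t)}$ is at most
$\sqrt{(1+2\ell)(1+\ell)}$. Hence some $t$ with $\omega(t)>0$ satisfies
\[
(t+2\ell)\,j(t)\le1+3\ell+2\ell^2 .
\]
For this $t$, let $h$ be the density of $X/\sqrt{t+2\ell}$, where $X\sim h_t$.
It is supported on $\cE$, and $\int\|\nabla h\|_\Lambda^2/h=(t+2\ell)j(t)$.
Proposition~\ref{prop:vt} with $a=1$ gives
\begin{equation}\label{eq:additive}
\MG\ge\frac{\Phi^2}{\Phi+b\,(3\ell+2\ell^2)}.
\end{equation}
Since $b\le\Phi$ and $(1-3\ell)(1+3\ell+2\ell^2)\le1$, it follows that
$\MG\ge(1-3\ell)\Phi$. Finally, $3\pi^{2/3}<6.5$ and
$\|\lambda\|_3^3\le\lambda_1^2=r_\star^{-2}$. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{sec:pf-fixed}

As in~\cite{DLM} we pass to a rectangle, here $[-1,1]^k\subset\cE$. The
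observations do not decouple on it, but Lemma~\ref{lem:kkt} provides a
decomposition of the loss that serves the same purpose.

Since $H$ is deterministic, that lemma gives $K=bH^{-1}\Lambda H^{-1}$. Put
$v_i:=H^{-1}e_i$ and $\tau_i:=\|Ge_i\|_2$, so that
$\langle v_i,e_i\rangle=1+\tau_i^2$. Then
\begin{equation}\label{eq:split}
\|\widehat x-x\|_K^2=b\sum_{i=1}^k\lambda_i\langle v_i,\widehat x-x\rangle^2,
\qquad
\Phi=\Tr(KH)=b\sum_{i=1}^k\lambda_i(1+\tau_i^2).
\end{equation}
Let $\Pi_i$ be a least favorable prior for estimating $x_i\in[-1,1]$ from a draw
of $\Normal(\tau_ix_i,1)$. By~\eqref{eq:IH}, its Bayes risk is at least
$1/(\mu^*(1+\tau_i^2))$. If $\tau_i=0$, the uniform law on $\{\pm1\}$ has this
property.

Draw $x$ from $\Pi_1\otimes\dots\otimes\Pi_k$. To bound the $i$th term of the
loss, reveal all coordinates other than $x_i$. The target $\langle v_i,x\rangle$
is then $(1+\tau_i^2)x_i$ plus a known number. The data are equivalent to
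$x_iGe_i+z$, which reduces by sufficiency to a draw of $\Normal(\tau_ix_i,1)$.
Consequently
\[
\E\langle v_i,\widehat x-x\rangle^2
\ge\frac{(1+\tau_i^2)^2}{\mu^*(1+\tau_i^2)}=\frac{1+\tau_i^2}{\mu^*}.
\]
Summing in~\eqref{eq:split} gives $\MG\ge\Phi/\mu^*$. By the definition of
$\mu^*$, the constant is optimal already for $d=n=1$. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}\label{sec:pf-limits}

Upper bounds on $\M$ must hold for every noise law in $\mathcal P(\Sigma_w)$. In
part~(a), the operator itself generates nearly Gaussian noise from a nuisance
parameter. In part~(b), the estimator is linear in the one noisy coordinate.

\subsubsection{Proof of part (a)}

Write $\theta^\star=(\vartheta,\eta)\in\R\times\R^m$. Let $\xi=(s,u)$, where $s$
is uniform on $[0,70]$ and $u$ is independent and uniform on the unit sphere of
$\R^m$. Define
\[
T_\xi\theta^\star:=\big(\sqrt s\,\vartheta+\sqrt m\,\langle u,\eta\rangle,\
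(I-uu^\T)\eta\big),
\]
and write $y=(y_0,y')$ accordingly. Note that $s$ is a function of $T_\xi$. Take
$K_c=I$, $\varrho=1$, $\Sigma_w=m^{-2}I$ and $K_e=\diag(1,m^{-1}I_m)$.

\paragraph{Lower bound on $\Phi$}
Let $\Omega=\diag(0.3,\,0.7\,I_m/m)$. Then $f(\Omega)$ is at least the expected
posterior variance of $\vartheta$ under the prior $\Normal(0,\Omega)$, and
removing the noise can only decrease this variance. Given $\xi$, the variable
$\sqrt m\langle u,\eta\rangle$ is $\Normal(0,0.7)$ and independent of
$(\vartheta,(I-uu^\T)\eta)$. Thus, for every $m$,
\begin{equation}\label{eq:Phi-ex}
\Phi\ge\frac1{70}\int_0^{70}\Big(\frac1{0.3}+\frac s{0.7}\Big)^{-1}\ud s
=\frac{\log31}{100}>0.03433 .
\end{equation}

\paragraph{A limiting experiment}
Let $\mathcal D:=\{(\vartheta,\sigma):\sigma\ge0,\ \vartheta^2+\sigma^2\le1\}$.
Consider estimating $\vartheta$ from $(s,\sigma,\sqrt s\,\vartheta+\sigma Z)$,
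where $Z\sim\Normal(0,1)$. We use two facts about a bounded variable $X$
independent of $Z$, with mutual information $\mathsf I$ measured in nats.
\begin{itemize}
\item The I--MMSE identity~\cite{GSV}: for $S>0$,
$\int_0^S\E\operatorname{Var}(X\mid\sqrt sX+Z)\,\ud s=2\,\mathsf I(X;\sqrt SX+Z)$.
\item McKellips' bound (see~\cite{TKB}): if $|X|\le A$, then
$\mathsf I(X;X+Z)\le\log\big(1+A\sqrt{2/(\pi e)}\big)$.
\end{itemize}
Take any prior on $\mathcal D$ and condition on $\sigma$. If $\sigma=0$, the
Bayes risk is zero. Otherwise put $A^2:=70(1-\sigma^2)/\sigma^2$, so that
$|\sqrt{70}\,\vartheta/\sigma|\le A$ and $\sigma^2/70=1/(70+A^2)$. Since
$\sqrt{2/(\pi e)}<0.484$, the two facts bound the conditional Bayes risk by
\[
\frac{2\log(1+0.484A)}{70+A^2}\le\frac{1.118+0.269A}{70+A^2}\le0.026 .
\]
The first inequality uses the tangent to the logarithm at $3.6$. The second
holds because $0.026A^2-0.269A+0.702$ has negative discriminant.

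Now restrict to bounded Lipschitz estimators $g\colon\R^3\to\R$. They are dense
in $L^2$ of the law of the data, so the restriction does not change any Bayes
risk. The average risk is convex in $g$, and is affine and weakly continuous in
the prior, which ranges over a weakly compact convex set. By the minimax
theorem~\cite{Fan}, some bounded Lipschitz $g$ satisfies
\begin{equation}\label{eq:g}
\sup_{(\vartheta,\sigma)\in\mathcal D}
\E\big(g(s,\sigma,\sqrt s\,\vartheta+\sigma Z)-\vartheta\big)^2\le0.02605 .
\end{equation}

\paragraph{Upper bound on $\M$}
Use $\widehat\vartheta:=g(s,\|y'\|_2,y_0)$ and $\widehat\eta:=0$. The second
block contributes at most $1/m$ to the loss. The loss of $\widehat\vartheta$ is
bounded and Lipschitz in $(y_0,\|y'\|_2)$, uniformly in $(s,\vartheta,m)$. Since
$\E\|w\|_2^2\le(m+1)/m^2$, deleting the noise changes the risk by $O(m^{-1/2})$,
uniformly in $\nu$ and $\theta^\star$.

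Without noise, and with $\sigma:=\|\eta\|_2$, the pair $(y_0,\|y'\|_2)$ is
distributed given $s$ as
\[
\Big(\sqrt s\,\vartheta+\sigma\sqrt m\,u_1,\ \sigma\sqrt{1-u_1^2}\Big).
\]
As $m\to\infty$, the pair $(\sqrt m\,u_1,(1-u_1^2)^{1/2})$ converges in law to
$(Z,1)$, and hence also in the bounded Lipschitz metric. By~\eqref{eq:g}, it
follows that $\limsup_m\M\le0.02605$. As $0.02605<0.76\cdot0.03433$, comparison
with~\eqref{eq:Phi-ex} proves the claim for all large $m$. \qed

\subsubsection{Proof of part (b)}

Take $K_e=K_c=\Sigma_w=I_d$ and $\varrho^2=d$. Let $\xi=u$ be uniform on the unit
sphere, and set $T_\xi:=uu^\T+N(I-uu^\T)$ for a large number $N$. As in
Corollary~\ref{cor:sym}, we may take $\Omega_\star=I_d$. Hence $r_\star=d$ and
$\Phi=\frac12+\frac{d-1}{1+N^2}\ge\frac12$.

Write $\theta^\star=tu+\theta_\perp$, where $t=\langle u,\theta^\star\rangle$.
Let $R:=d^{1/3}$, and let $\varepsilon\in(0,\frac14]$ be chosen below. We use the
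estimator $\widehat t\,u+\widehat\theta_\perp$, where
$\widehat\theta_\perp:=(I-uu^\T)y/N$ and $\widehat t$ is the projection onto
$[-\sqrt d,\sqrt d]$ of
\[
\Big(\frac12-\varepsilon\,e^{-(d-\|\widehat\theta_\perp\|_2^2)_+/R}\Big)
\langle u,y\rangle .
\]
This estimator is unchanged under $u\mapsto-u$, so it is a function of
$(T_\xi,y)$. The factor in parentheses is Lipschitz and lies in
$[\frac14,\frac12]$. Thus $\widehat t$ is a bounded Lipschitz function of
$(\langle u,y\rangle,\widehat\theta_\perp)$. Since
$\E\|\widehat\theta_\perp-\theta_\perp\|_2^2\le d/N^2$, replacing
$\widehat\theta_\perp$ by $\theta_\perp$ changes the risk by $o(1)$ as
$N\to\infty$, uniformly in $\nu$ and $\theta^\star$. After this replacement,
dropping the projection can only increase the risk.

Put $\Delta:=d-\|\theta^\star\|_2^2\ge0$ and
$\delta:=\varepsilon e^{-(\Delta+t^2)/R}$. We have $\E t^2=1-\Delta/d$. Given
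$u$, the noise $\langle u,w\rangle$ is centered with variance at most one. Up to
$o(1)$, the risk is therefore at most
\begin{align}
\E\big[(\tfrac12+\delta)^2t^2+(\tfrac12-\delta)^2\big]
&=\tfrac14(1+\E t^2)+\E[\delta(t^2-1)]+\E[\delta^2(1+t^2)]\notag\\
&\le\frac12-\frac{\Delta}{4d}+\Cov(\delta,t^2)+2\varepsilon^2 .\label{eq:risk}
\end{align}
The covariance is nonpositive, since $\delta$ decreases with $t^2$.

Suppose first that $\Delta\le R/2$. Then $t^2$ has the law of $(1-\Delta/d)V$,
where $V:=du_1^2$ and $1-\Delta/d\in[\frac12,1]$. Writing the covariance in terms
of an independent copy $V'$ and using the mean value theorem, we get
\[
-\Cov(\delta,t^2)\ge\frac{\varepsilon\,e^{-1/2}}{8R}\,
\E\big[(V-V')^2e^{-\max(V,V')}\big]\ge\frac{c_0\,\varepsilon}{R}
\]
for a universal $c_0\in(0,\frac12]$. Indeed, the expectation is positive for each
$d\ge2$, and has a positive limit because $V$ converges in law to $\chi_1^2$.
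Choose $\varepsilon:=c_0/(4R)$. Then the right side of~\eqref{eq:risk} is at most
$\frac12-c_0^2/(8R^2)$.

If instead $\Delta>R/2$, then $\Delta/(4d)\ge1/(8R^2)\ge c_0^2/(4R^2)$, and the
same bound holds. For large $N$ we conclude that
$\M\le\frac12-c_0^2/(16R^2)\le(1-c_0^2d^{-2/3}/8)\,\Phi$. \qed

\section{Discussion}

We have shown that the best generalized ridge estimator is within a factor
$1.81$ of minimax for every random operator. For deterministic operators and
Gaussian noise, the worst factor is exactly $\mu^*$. Among problems of effective
rank at least $r$, the worst factor exceeds one by an amount of order
$r^{-2/3}$.

Two questions are not settled here. First, we have not determined the optimal
universal constant for random operators. We have only located it in
$[0.55,0.76)$, and neither endpoint is sharp. Second, we do not know whether
$\M(\varrho)\ge\Phi(\varrho/2)$ holds for the full noise class. By
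Section~\ref{sec:radius}, any proof of this inequality has to use non-Gaussian
noise.

\appendix

\section{Deferred proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:kkt}}\label{app:kkt}

Let $N\succ0$ be a $k\times k$ matrix with $\Tr(\Lambda N)=1$. Then $LNL^\T$ is
feasible in~\eqref{eq:Phi}, and
$C_\xi(LNL^\T)=L(N^{-1}+G^\T G)^{-1}L^\T$. Hence
\[
N\mapsto\E\Tr\big(K(N^{-1}+G^\T G)^{-1}\big)
\]
is maximized over such matrices at $N=I$, where it equals $\E\Tr(KH)=\Phi$.

In a symmetric direction $S$, the integrand has derivative
$\Tr(KCN^{-1}SN^{-1}C)$, where $C=(N^{-1}+G^\T G)^{-1}$. Since
$0\preceq C\preceq N$, this derivative is bounded near $N=I$, uniformly in
$\xi$. We may therefore differentiate under the expectation, and we find that
$\Tr(\E[HKH]S)=0$ whenever $\Tr(\Lambda S)=0$. Thus $\E[HKH]=b\Lambda$ for some
$b\in\R$. Taking traces gives $b=\E\Tr(KH^2)$, which lies in $(0,\Phi]$ because
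$0\prec H\preceq I$. The last identity follows from $HG^\T GH=H-H^2$. \qed

\subsection{Proof of Lemma~\ref{lem:deficit}}\label{app:deficit}

For $Z\sim\Normal(0,1)$ and $t\in\R$, let $F(t):=\mathbf P\{Z^2\le t\}$ and
$F_1(t):=\E(t-Z^2)_+$. Set
\[
D_0:=\frac{F_1(1)}{F(1)}=\frac{\sqrt{2/(\pi e)}}{\mathbf P\{|Z|\le1\}}
>\frac{0.4839}{0.6827}>0.708,\qquad \psi:=F_1-D_0F .
\]
On $[0,\infty)$ the function $F_1$ is convex and $F$ is concave, so $\psi$ is
convex there. Since $\psi(0)=\psi(1)=0$, we have $\psi'(1)\ge0$ and
\[
\psi(t)\ge\psi'(1)(t-1)\qquad\text{for }t\ge0 .
\]
This inequality also holds for $t<0$, where $\psi$ vanishes.

Let $X\sim\Normal(0,I_k)$ and $Y:=(1-\sum_{i\ge2}\lambda_iX_i^2)/\lambda_1$, so
that $\E Y=1$ and $1-q_1(X)=\lambda_1(Y-X_1^2)$. Integrating over $X_1$ first and
using~\eqref{eq:D}, we obtain $P=\E F(Y)$ and $PD=\lambda_1\E F_1(Y)$. Therefore
\[
P\,(D/\lambda_1-D_0)=\E\psi(Y)\ge\psi'(1)(\E Y-1)=0,
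\]
which proves the claim. \qed

\subsection{Proof of Corollary~\ref{cor:add}}\label{app:add}

Since $\|\lambda\|_3\le1$ and $3\pi^{2/3}+2\pi^{4/3}<16$, the
bound~\eqref{eq:additive} gives
\[
\Phi-\MG\le b\,(3\ell+2\ell^2)\le16\,b\,\|\lambda\|_3
\le16\,b^{1/3}(b\lambda_1)^{2/3}.
\]
We have $b\le\Phi$. By Lemma~\ref{lem:kkt} and $H^2\preceq H$,
\[
b\lambda_1=\|\E[HKH]\|_{\rm op}\le\E\|K^{1/2}H^2K^{1/2}\|_{\rm op}
\le\E\|K^{1/2}HK^{1/2}\|_{\rm op}=v .
\]
The last equality holds because $C_\xi(\Omega_\star)=LHL^\T$ and $K=L^\T K_eL$,
so that $K^{1/2}HK^{1/2}$ and $K_e^{1/2}C_\xi(\Omega_\star)K_e^{1/2}$ have the
same nonzero eigenvalues. \qed

\end{document}
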